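\documentclass[a4paper,10pt]{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title{Global stability and its failure in a multi-host epidemiological model structured by phenotypic traits}
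\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the large time behaviour of a nonlocal system describing a pathogen that mutates while spreading among $n$ types of host plants. The width $\ep$ of the mutation kernel is small but fixed. We first assume that the fitness functions are separable. This covers plant resistances acting on the infection efficiency alone, resistances acting on the production of spores alone, and hosts attacked by disjoint sets of strains. Under a generic nondegeneracy condition, we prove that every nontrivial solution converges to a unique endemic equilibrium, at an explicit exponential rate of order $\ep$. The number of hosts, the dimension of the trait and the number of coexisting morphs are arbitrary, and the result persists under small perturbations that destroy separability. We then show that no such theorem holds for general coefficients. In an explicit example with two hosts, the endemic equilibrium is unique and unstable for all small $\ep$, and generic solutions do not converge. The proofs combine an estimate in time average with a Liouville property for concentrated entire solutions.
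\end{abstract}

\noindent\textbf{Keywords:} Nonlocal equation, global stability, selection and mutation, polymorphism, epidemiology.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:} 35B40, 35B35, 35R09, 92D15, 92D30.

\section{Introduction}

This paper is devoted to the behaviour as $t\to\infty$ of the solutions of
\begin{equation}\label{model}
\begin{dcases}
\dot S_k(t)=\xi_k\Lambda-\theta S_k(t)-S_k(t)\int_{\R^N}\beta_k(y)A(t,y)\dd y, & k=1,\dots,n,\\
\partial_t I_k(t,x)=\beta_k(x)S_k(t)A(t,x)-(\theta+d_k(x))I_k(t,x), & k=1,\dots,n,\\
\partial_t A(t,x)=-\delta A(t,x)+\int_{\R^N}m_\ep(x-y)\sum_{k=1}^n r_k(y)I_k(t,y)\dd y.
\end{dcases}
\end{equation}
The system goes back to \cite{Iacono} and is used to predict how a fungal pathogen adapts to a mixture of resistant cultivars \cite{Fabre}. The unknown $S_k$ is the amount of healthy tissue of host $k$. The unknowns $I_k$ and $A$ are the densities of infected tissue and of spores with respect to the trait $x\in\R^N$ of the pathogen. Tissue is supplied at the rates $\xi_k\Lambda$ and dies at the rate $\theta$, while spores die at the rate $\delta$. On host $k$, the strain $x$ has infection efficiency $\beta_k(x)$, sporulation rate $r_k(x)$ and additional removal rate $d_k(x)$. Mutations follow the narrow kernel $m_\ep(x)=\ep^{-N}m(x/\ep)$.

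The predictions drawn from \eqref{model} are read off its stationary states. For one host, their concentration as $\ep\to0$ is described in \cite{DDF}. Burie, Ducrot, Griette and Richard \cite{BDGR} treated two hosts. When $\beta_1$ and $\beta_2$ have separated supports and a spectral gap condition holds, they obtained the shape and the uniqueness of the endemic equilibrium for small $\ep$. They also proved its local stability for the iteration of an auxiliary fixed point map. Overlapping supports, which correspond to quantitative resistances, are explored in \cite{Fabre} through asymptotic arguments and simulations. These works leave open whether the solutions of \eqref{model} actually approach the equilibrium. To our knowledge, this has been proved only for a simplified system with one host \cite{BDD1,BDD2}.

The same difficulty is met throughout the theory of selection and mutation. Without mutations, Lyapunov functionals of Volterra type are available \cite{Hsu,Korobeinikov,JR,CJM,BDG}. Mutations destroy their monotonicity, and there is no comparison principle. Local stability at small mutation rates is studied in \cite{CC}. Global stability is known mainly when competition does not depend on the trait of the individual who suffers it, in perturbative regimes, or in the presence of a gradient structure; see \cite{Coville,BCC,Balabanova} and the review in \cite{CG}. The Hamilton--Jacobi approach \cite{DJMP,CJ} allows several resources, but it lets $\ep\to0$ on time intervals of length $O(1/\ep)$. It does not describe the limit $t\to\infty$ for a given $\ep$.

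Here we prove global convergence for the full system \eqref{model}, with any number of hosts, in a regime where trait-dependent competition may maintain any number of morphs. Our hypotheses cover the generic resistance acting on the infection efficiency and the generic resistance acting on sporulation. We also prove that convergence can fail, already for two hosts, when a resistance acts on both.

The proof has three steps. A Volterra functional fails to decrease by at most $O(\ep)$, and this shows that every solution comes close, at some time, to a sum of Dirac masses. In the variables $\ep t$ and $(x-x_i)/\sqrt\ep$, the solution then follows a system of coupled harmonic oscillators, which prevents it from leaving again. Finally, only one entire solution can stay concentrated for all times.

Section \ref{sec:main} contains the statements. In Section \ref{sec:prelim} we derive equations for the moments of a solution, and Section \ref{sec:conc} deals with concentrated solutions. The two theorems are proved in Sections \ref{sec:thm1} and \ref{sec:thm2}. The Appendix shows that our nondegeneracy condition is generic.

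\section{Main results and comments}\label{sec:main}

We write $C^2_b$ for the space of $C^2$ functions on $\R^N$ that are bounded together with their first and second derivatives. A function \emph{decays rapidly} if it is $O(|x|^{-p})$ at infinity for every $p$. The fitness on host $k$ is
\[
\Psi_k=\frac{\beta_kr_k}{\delta\gamma_k},\qquad\text{where }\gamma_k=\theta+d_k .
\]

\begin{assumption}\label{as:basic}
The constants $\Lambda,\theta,\delta,\xi_k$ are positive. The functions $\beta_k,r_k,d_k$ are nonnegative, $\beta_k$ is bounded and continuous, $r_k,d_k\in C^2_b$, and $\Psi_k$ decays rapidly. The kernel $m$ is a bounded, even, rapidly decaying probability density, positive almost everywhere.
\end{assumption}

System \eqref{model} is then a differential equation with a quadratic vector field in $\XX=\R^n\times L^1(\R^N)^{n+1}$, and it generates a semiflow on the positive cone $\XX_+$. A solution in $\XX_+$ is \emph{nontrivial} if $\sum_k\int(\Psi_kA+r_kI_k)>0$ at $t=0$. The other solutions never produce a spore and tend to the disease-free equilibrium. An equilibrium is \emph{endemic} if $A\not\equiv0$.

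We group the hosts into classes: $k$ and $l$ are in the same class, written $k\sim l$, when $\beta_k\equiv\beta_l$.

\begin{assumption}[Separability]\label{as:sep}
There are a nonnegative function $g\in C_b^2$ and, for each class $P$ with common infection efficiency $\beta_P$, a constant $c_P>0$ such that
\[
\sum_{k\in P}\xi_k\Psi_k=c_P\,g\,\beta_P .
\]
\end{assumption}

This holds in each of the following situations.
\begin{itemize}
\item There is a single host.
\item The $\beta_k$ have disjoint compact supports, as in \cite{BDGR}.
\item The $\beta_k$ are arbitrary, and the total spore productions $r_k/\gamma_k$ are positive multiples of one function. This includes every resistance acting only on the infection efficiency.
\item The $\beta_k$ are all equal, and $r_k,d_k$ are arbitrary. This includes every resistance acting only on the sporulation rate and the infectious period.
\end{itemize}

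With a measure $\bar\mu=\sum_{i=1}^q\bar a_i\delta_{x_i}$, where $q\ge1$ and $\bar a_i>0$, we associate
\begin{equation}\label{ess}
\bar F_k=\int\beta_k\,\dd\bar\mu,\qquad \bar S_k=\frac{\xi_k\Lambda}{\theta+\bar F_k},\qquad p_k=\bar S_k\Psi_k,\qquad W=1-\sum_kp_k .
\end{equation}
It is an \emph{evolutionarily stable state} if $W\geq0$ and $W(x_i)=0$ for all $i$.

\begin{assumption}[Nondegeneracy]\label{as:ess}
There is an evolutionarily stable state $\bar\mu$ such that $W>0$ outside $\{x_1,\dots,x_q\}$, the $\beta_k$ are $C^2$ near these points, the matrices $H_i=D^2W(x_i)$ are positive definite, and the $q$ vectors $(\beta_k(x_i))_{k}\in\R^n$ are linearly independent.
\end{assumption}

Let $\Sigma$ be the covariance matrix of $m$. Let $\Gamma_i$ be the positive definite solution of $\Gamma_iH_i\Gamma_i=\Sigma$, and let $\cG_i$ be the centred Gaussian density with covariance $\Gamma_i$. We set
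\[
\kappa_i=\Big(\frac1\delta+\sum_k\frac{p_k(x_i)}{\gamma_k(x_i)}\Big)^{-1},\qquad
\omega_*=\min_i\kappa_i\sqrt{\lambda_{\min}(\Sigma H_i)} .
\]
Thus $1/\kappa_i$ is the generation time of the morph $x_i$. An \emph{$\eta$-perturbation} is a new set of functions $\beta_k,r_k,d_k$ that satisfies Assumption \ref{as:basic} and differs from the given one by at most $\eta$ in $C_b^2$. It need not be separable.

\begin{theorem}[Global stability]\label{thm:main}
Let Assumptions \ref{as:basic}, \ref{as:sep} and \ref{as:ess} hold, and let $0<\omega<\omega_*$. There is $\ep_0>0$ such that, for $0<\ep\le\ep_0$, the following holds for the given coefficients and for all their $\ep_0$-perturbations.
\begin{enumerate}
\item[(i)] System \eqref{model} has exactly one endemic equilibrium $(S^\ep,I^\ep,A^\ep)$. The spectrum of the linearisation at this point lies in $\{\re\lambda<-\omega\ep\}$, so that it is asymptotically stable in $\XX$.
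\item[(ii)] Every nontrivial solution satisfies
\[
\big\|(S,I,A)(t)-(S^\ep,I^\ep,A^\ep)\big\|_{\XX}=O(e^{-\omega\ep t})\quad\text{as }t\to\infty .
\]
\end{enumerate}
For the given coefficients one also has, as $\ep\to0$, that $S^\ep\to\bar S$, that $A^\ep\to\bar\mu$ narrowly, and that $\ep^{N/2}A^\ep(x_i+\sqrt\ep\,\cdot)\to\bar a_i\cG_i$ in the sense of distributions.
\end{theorem}

The threshold $\ep_0$ does not depend on the initial data, which need not be concentrated, bounded or positive. No hypothesis is made on a spectral gap or on the dynamics of a reduced system. The next result shows that Assumption \ref{as:ess} only excludes exceptional coefficients.

\begin{proposition}[Genericity]\label{prop:generic}
Let Assumptions \ref{as:basic} and \ref{as:sep} hold, with $\beta_k\in C^2$ and
\[
R_0:=\frac\Lambda\theta\max_x\sum_k\xi_k\Psi_k(x)>1 .
\]
Then Assumptions \ref{as:basic}, \ref{as:sep} and \ref{as:ess} all hold after an arbitrarily small change of the $r_k$ in $C_b^2$.
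\end{proposition}

Hence, among $C^2_b$ coefficients satisfying Assumption \ref{as:basic}, global stability for small $\ep$ holds on an open set which contains a dense subset of the separable coefficients with $R_0>1$.

Our second theorem shows that Assumption \ref{as:sep} cannot be dropped. Take $n=N=2$, write $x=(x',x'')$, and consider
\begin{equation}\label{example}
\begin{gathered}
\theta=\delta=1,\qquad \Lambda=2,\qquad \xi_1=\xi_2=\tfrac12,\qquad d_1=d_2=0,\\
\beta_{1,2}=1\pm\tfrac12\sin(80x'-320x''),\qquad
r_{1,2}=\frac{1\pm\frac15\sin(x'+x'')}{\beta_{1,2}}\,e^{-\frac12x'^2-2x''^2}.
\end{gathered}
\end{equation}

\begin{theorem}[Failure of convergence]\label{thm:osc}
Let $m$ be any kernel as in Assumption \ref{as:basic} with $\Sigma=\mathrm{Id}$. The coefficients \eqref{example} satisfy Assumptions \ref{as:basic} and \ref{as:ess}, and the following holds for all small $\ep>0$.
\begin{enumerate}
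\item[(i)] System \eqref{model} has exactly one endemic equilibrium. The linearisation at this point has an eigenvalue with real part at least $\ep/8$.
\item[(ii)] For all initial data in a dense $G_\delta$ subset of $\XX_+$, the solution has no limit in $\XX$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

In both theorems the decisive object is a matrix $\cC$, defined in \eqref{canonical}, which moves the mean traits of the morphs. It is a linearised canonical equation in the sense of \cite{DL}, with the variances of the Gaussian model of Kimura \cite{Kimura}. It is well known in adaptive dynamics that an evolutionarily stable state may be unstable for such an equation \cite{Leimar}. Theorem \ref{thm:osc} establishes this phenomenon for \eqref{model} itself.

We mention some limits of these results. The number $\ep_0$ comes from a compactness argument and is not explicit. Degenerate configurations, such as one host with two optimal traits, are excluded here, although some of them are allowed in the stationary theory of \cite{BDGR}. Finally, we do not claim that the solutions of Theorem \ref{thm:osc} become periodic.

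\section{Preliminary estimates}\label{sec:prelim}

Assumptions \ref{as:basic} and \ref{as:ess} hold from now on. The letters $c,C$ denote positive constants independent of $\ep$, of time and of the solution. A matrix is \emph{stable} if its eigenvalues have negative real parts, and \emph{hyperbolic} if they have nonzero real parts. We write $p_{ki}=p_k(x_i)$, and similarly $\beta_{ki}$ and $\gamma_{ki}$.

\subsection{Change of unknowns}

Set $s_k=S_k/\bar S_k$, $J_k=r_kI_k/\delta$, $J=\sum_kJ_k$, $F_k=\int\beta_kA$ and $\theta_k=\theta+\bar F_k$. Then
\begin{equation}\label{system}
\dot s_k=\theta_k-(\theta+F_k)s_k,\qquad \partial_tJ_k=\gamma_k(s_kp_kA-J_k),\qquad \partial_tA=\delta(m_\ep\star J-A).
\end{equation}
We shall use
\[
U=\frac A\delta+\sum_k\frac{J_k}{\gamma_k},\qquad G_k=J_k-p_kA,\qquad b=\sum_k(s_k-1)p_k,\qquad \cK f=m_\ep\star f-f,
\]
which satisfy
\begin{equation}\label{UG}
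\begin{gathered}
\partial_tU=(b-W)A+\cK J,\qquad \partial_tA=\delta\Big(\sum_lG_l-WA+\cK J\Big),\\
\partial_tG_k=\gamma_k\big((s_k-1)p_kA-G_k\big)-p_k\partial_tA .
\end{gathered}
\end{equation}
The operator $\cK$ is symmetric, and $|\cK\phi|\le C\ep^2\|D^2\phi\|_\infty$ because $m$ is even.

The derivative of $S_k+\int I_k$ is at most $\xi_k\Lambda-\theta(S_k+\int I_k)$. This bounds $S_k$ and $\int I_k$, then $\int A$, and then $S_k$ from below. Therefore
\begin{equation}\label{bounds}
c\le s_k\le C,\qquad \int U\le C
\end{equation}
for large times. We always translate time so that \eqref{bounds} holds for $t\ge0$. For a solution which is defined and bounded on $\R$, it holds for all $t$.

\subsection{Equations for the moments}

Fix smooth cut-off functions $0\le\chi_i\le1$, equal to $1$ near $x_i$, with small disjoint supports near which the $\beta_k$ are $C^2$. Define $\rho\ge0$ by
\begin{equation}\label{rho}
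\rho^2=\sum_i\chi_i|x-x_i|^2+1-\sum_i\chi_i .
\end{equation}
Then $c\rho^2\le W\le C\rho^2$. We introduce
\begin{gather*}
a_i=\int\chi_iA,\qquad e_{ki}=\int\chi_iG_k,\qquad e'_{ki}=\int\chi_i\,(x-x_i)G_k,\\
X=(s-1,\,a-\bar a,\,e,\,e'),\qquad Y_i=\frac{\kappa_i}{\bar a_i}\int\chi_i\,(x-x_i)U,\qquad M=\int\rho^2U .
\end{gather*}
By \eqref{bounds}, $|e'|+|Y|+\int\rho U\le C\sqrt M$. Moreover,
\[
\int\chi_i\,(x-x_i)A=\bar a_iY_i-\kappa_i\sum_k\frac{e'_{ki}}{\gamma_{ki}}+O(M).
\]
We test \eqref{UG} against $\chi_i$ and $\chi_i\,(x-x_i)$, and we expand the coefficients to first order at $x_i$. Up to errors $O(|X|^2+M+\ep^2)$, this gives $\dot Y=0$ and
\begin{equation}\label{moments}
\begin{aligned}
\dot s_k&=-\theta_k(s_k-1)-\sum_i\big[\beta_{ki}(a_i-\bar a_i)+\bar a_i\nabla\beta_k(x_i)\cdot Y_i\big]+\{e'\},\\
\dot a_i&=\delta\sum_le_{li},\\
\dot e_{ki}&=\gamma_{ki}p_{ki}\bar a_i(s_k-1)-\gamma_{ki}e_{ki}-\delta p_{ki}\sum_le_{li}+\{e'\},\\
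\dot e'_{ki}&=-\gamma_{ki}e'_{ki}-\delta p_{ki}\sum_le'_{li}.
\end{aligned}
\end{equation}
Here $\{e'\}$ stands for linear forms in $e'$ whose constant coefficients play no role. We write the right-hand side of \eqref{moments} as $\cJ X+\mathcal BY$, with constant matrices $\cJ$ and $\mathcal B$.

The matrix $\mathsf N_i:(e_k)_k\mapsto(-\gamma_{ki}e_k-\delta p_{ki}\sum_le_l)_k$ in the last two lines is always stable. Indeed, an eigenvector with $\re\lambda\geq0$ vanishes where $p_{ki}=0$. Summing over the other indices gives
\[
\sum_k(\re\lambda+\gamma_{ki})\frac{|e_k|^2}{p_{ki}}=-\delta\Big|\sum_ke_k\Big|^2,
\]
which is impossible.

Suppose that $\cJ$ is stable. In the equation $\cJ X+\mathcal By=0$ one can eliminate $e'$ and $e$. Hence, for each $y\in(\R^N)^q$, the system
\begin{equation}\label{slow}
\theta_k\sigma_k+\sum_i\big[\beta_{ki}\alpha_i+\bar a_i\nabla\beta_k(x_i)\cdot y_i\big]=0\quad\forall k,\qquad \sum_kp_{ki}\sigma_k=0\quad\forall i,
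\end{equation}
has a unique solution $(\sigma(y),\alpha(y))$, given by the first two components of $-\cJ^{-1}\mathcal By$. We define
\begin{equation}\label{canonical}
f_i(y)=\sum_k\sigma_k(y)\nabla p_k(x_i),\qquad (\cC y)_i=\kappa_i\Gamma_i\big(f_i(y)-H_iy_i\big),
\end{equation}
as well as
\[
Z=X+\cJ^{-1}\mathcal BY,\qquad Q=|Z|+M .
\]
The quantity $Q$ measures how far a solution is from being concentrated on $\bar\mu$.

\begin{lemma}\label{lem:moments}
If $\cJ$ is stable, then $|X|\le C(|Z|+\sqrt M)$ and
\begin{gather}
\dot Z=\cJ Z+O(|Z|^2+M+\ep^2),\label{eqZ}\\
s-1=\sigma(Y)+O(|Z|),\qquad |b|\le C(|Z|+|s-1|\rho),\qquad b-W\le CQ-c\rho^2,\label{eqb}\\
\dot M\le CQM-c\int\rho^4A+C\ep^2.\label{eqM}
\end{gather}
\end{lemma}

\begin{proof}
The bound on $X$, equation \eqref{eqZ} and the first part of \eqref{eqb} follow from \eqref{moments} and the definition of $Z$. By \eqref{slow} we get $b(t,x_i)=O(|Z|)$, which gives the second part. Young's inequality then yields $b-W\le C(|Z|+|s-1|^2)-c\rho^2$. Since $Z$ is bounded, $|s-1|^2\le CQ$. Finally, \eqref{eqM} follows by testing the equation for $U$ against $\rho^2$.
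\end{proof}

\subsection{Consequences of separability}

Under Assumption \ref{as:sep}, the ratio $\bar S_k/\xi_k$ is constant on each class. So there are constants $\nu_k>0$ with
\begin{equation}\label{nu}
\sum_{k\in P}p_k=g\sum_{k\in P}\nu_k\beta_k\qquad\text{for each class }P.
\end{equation}
Since $\sum_kp_{ki}=1$, we have $g_i:=g(x_i)>0$.

\begin{lemma}\label{lem:matrices}
Let Assumption \ref{as:sep} hold.
\begin{enumerate}
\item[(a)] The matrix $\cJ$ is stable. This only requires \eqref{nu} at the points $x_i$.
\item[(b)] The eigenvalues of $\cC$ have real parts at most $-\omega_*$.
\item[(c)] For small $\eta$, each $\eta$-perturbation satisfies Assumption \ref{as:ess}, with points $x_i$ and masses $\bar a_i$ within $C\eta$ of the original ones.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider an eigenvector with $\re\lambda\ge0$. Then $e'=0$, and $e_{ki}=0$ whenever $p_{ki}=0$. Write the other components as $\sigma_k$, $\bar a_i\alpha_i$ and $\bar a_ip_{ki}\iota_{ki}$. They satisfy
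\begin{gather*}
\lambda\sigma_k=-\theta\sigma_k-\sum_i\bar a_i\beta_{ki}(\sigma_k+\alpha_i),\qquad
\lambda\alpha_i=\delta\sum_kp_{ki}\iota_{ki},\\
\lambda(\iota_{ki}+\alpha_i)=\gamma_{ki}(\sigma_k-\iota_{ki})\quad\text{when }p_{ki}>0.
\end{gather*}
The first equation shows that $\sigma$ is constant on each class. Let $w_{ki}=\bar a_ip_{ki}/g_i$, and denote conjugation by $*$. We multiply the three equations by $\nu_k\sigma_k^*$, by $\bar a_i\alpha_i^*/(\delta g_i)$ and by $w_{ki}(\iota_{ki}+\alpha_i)^*/\gamma_{ki}$. Adding the real parts and using \eqref{nu}, we find
\[
0\le-\theta\sum_k\nu_k|\sigma_k|^2-\sum_{k,i}w_{ki}\big(|\sigma_k|^2-\re(\sigma_k\iota_{ki}^*)+|\iota_{ki}|^2\big).
\]
Hence $\sigma=0$ and $e=0$. Then $\sum_i\beta_{ki}\bar a_i\alpha_i=0$ for all $k$, and $\alpha=0$ by linear independence. This is a contradiction.

(b) By \eqref{slow}, $\sigma=\sigma(y)$ is constant on each class. Thus $\sum_k\sigma_kp_k=g\sum_k\nu_k\sigma_k\beta_k$, and this function vanishes at each $x_i$. It follows that $\sum_k\nu_k\sigma_k\beta_{ki}=0$ and $f_i(y)=g_i\sum_k\nu_k\sigma_k\nabla\beta_k(x_i)$. Multiplying the first equation of \eqref{slow} by $\nu_k\sigma_k$ gives
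\[
\sum_i\frac{\bar a_i}{g_i}f_i(y)\cdot y_i=-\sum_k\nu_k\theta_k\sigma_k^2\le0 .
\]
Since $(\Gamma_iH_i)^2=\Sigma H_i$, we have $\kappa_iH_i\ge\omega_*\Gamma_i^{-1}$. Therefore $\sum_i\frac{\bar a_i}{g_i\kappa_i}\,y_i\cdot\Gamma_i^{-1}y_i$ decays at least like $e^{-2\omega_*\tau}$ along the solutions of $\dd y/\dd\tau=\cC y$.

(c) Consider the map $(\bar a_i,x_i)_i\mapsto(W(x_i),\nabla W(x_i))_i$, with $W$ given by \eqref{ess}. It is $C^1$, and an $\eta$-perturbation changes it by $O(\eta)$ in $C^1$. An element $(\alpha,y)$ of the kernel of its differential solves \eqref{slow} and $f_i(y)=H_iy_i$. By (b), $y=0$, and then $\alpha=0$. The implicit function theorem provides a zero of the perturbed map. The new function $W$ is uniformly convex near the $x_i$ and bounded below by a positive constant elsewhere. Linear independence is an open condition.
\end{proof}

\paragraph{Convention.} When we consider an $\eta$-perturbation, the objects $x_i,\bar a_i,p_k,W,\cJ,Q,\dots$ are those of the perturbed coefficients. The classes and $g,\nu_k,\chi_i$ remain those of the original ones. By Lemma \ref{lem:matrices}, the constants above are uniform for small $\eta$. The notation $\ep\to0$ refers to a sequence along which $\eta\to0$ too. Limit equations then involve the original coefficients. We pass to subsequences without changing notation.

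\section{Concentrated solutions}\label{sec:conc}

In this section we assume that $\cJ$ is stable. Separability is not used, except to allow $\eta$-perturbations. We set $\tau=\ep t$ and
\[
[f]_i(\tau,z)=\ep^{N/2}(\chi_if)(\tau/\ep,\,x_i+\sqrt\ep z).
\]

\subsection{The limit problem}

\begin{lemma}\label{lem:limit}
Let $\mathcal I$ be $(0,\infty)$, $(-\infty,0]$ or $\R$. Consider a sequence of solutions satisfying \eqref{bounds}, with $\ep\to0$, such that $Q=O(\ep)$ uniformly for $\tau$ in each compact subset of $\mathcal I$. Then, along a subsequence, $[A]_i$ and $\kappa_i[U]_i$ converge narrowly to a measure $\mu_i(\tau)$ of mass $\bar a_i$, with locally bounded fourth moments, and
\[
\frac{Y_i}{\sqrt\ep}\to y_i:=\frac1{\bar a_i}\int z\,\dd\mu_i,\qquad \frac M\ep\to\bar M:=\sum_i\frac1{\kappa_i}\int|z|^2\dd\mu_i .
\]
These limits are locally uniform in $\mathcal I$. Moreover $b(\tau/\ep,x_i)/\ep$ converges weakly-$*$ in $L^\infty_{\rm loc}$ to a function $\zeta_i$, and
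\begin{equation}\label{limit}
\kappa_i^{-1}\partial_\tau\mu_i=\tfrac12\Sigma:D^2\mu_i+\big(\zeta_i(\tau)+f_i(y)\cdot z-\tfrac12z\cdot H_iz\big)\mu_i .
\end{equation}
\end{lemma}

\begin{proof}
The constants in this proof depend on a compact interval of values of $\tau$.

We first bound $M_4=\int\rho^4U$. Integrating \eqref{eqM} gives $\iint\rho^4A\,\dd x\,\dd t\le C\ep$. By \eqref{system} and $M_4\le CM$, the same bound holds for $J_k$. So every interval of fixed length in $\tau$ contains a time at which $M_4\le C\ep^2$. Since $|D^2\rho^4|\le C\rho^2$, we deduce from \eqref{UG} and \eqref{eqb} that
\[
\dot M_4\le CQM_4+C\ep^2M+C\ep^4 .
\]
As $\mathcal I$ has no smallest element, $M_4\le C\ep^2$ on its compact subsets. This gives tightness and uniform integrability of the second moments. It also shows that the region $\{\sum_i\chi_i<1\}$ does not contribute to $\lim M/\ep$.

Let $\phi\in C_c^\infty$ and $\phi^\ep(x)=\phi((x-x_i)/\sqrt\ep)$. Lemma \ref{lem:moments} gives $X=O(\sqrt\ep)$, so that $a_i\to\bar a_i$. By \eqref{UG}, the bounded vector $w=(\int\phi^\ep G_k)_k$ satisfies $\dot w=\mathsf N_iw+O(\sqrt\ep)$. Since $\mathsf N_i$ is stable, $w\to0$ locally uniformly in $\tau$. Hence the integrals of $\phi^\ep$ against $A$, $J$ and $\kappa_iU$ differ by $o(1)$. Next,
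\[
\frac{\dd}{\dd\tau}\int\phi^\ep U=\int\phi^\ep\,\frac{b-W}\ep\,A+\int J\,\frac{\cK\phi^\ep}{\ep}.
\]
Here $\ep^{-1}\cK\phi^\ep=\frac12(\Sigma:D^2\phi)^\ep+o(1)$ uniformly. On the support of $\phi^\ep$, \eqref{eqb} gives
\[
\frac{b-W}\ep=\frac{b(t,x_i)}\ep+f_i\Big(\frac Y{\sqrt\ep}\Big)\cdot z-\frac12z\cdot H_iz+o(1),\qquad \frac{b(t,x_i)}\ep=O(1).
\]
The functions $\int\phi^\ep U$ are thus equi-Lipschitz in $\tau$, and the Arzel\`a--Ascoli theorem gives the subsequence. The term $b(t,x_i)/\ep$ multiplies the uniformly convergent factor $\int\phi^\ep A$. We can therefore pass to the limit and obtain \eqref{limit}.
\end{proof}

Equation \eqref{limit} is solved by Mehler's formula; see \cite{AC} for its use in replicator--mutator equations.

\begin{lemma}\label{lem:mehler}
Consider a limit given by Lemma \ref{lem:limit}.
\begin{enumerate}
\item[(a)] If $\mathcal I=(0,\infty)$, $\int_0^\tau\bar M=O(\tau)$ and $\cC$ is stable, then $\bar M$ is bounded on $[1,\infty)$.
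\item[(b)] Let $\bar M$ be bounded. Suppose that $\mathcal I=(-\infty,0]$ and $\cC$ is stable, or that $\mathcal I=\R$ and $\cC$ is hyperbolic. Then $\mu_i=\bar a_i\cG_i$, $y=0$ and $\zeta_i=\frac12\tr(\Gamma_iH_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$ and an initial time in $\mathcal I$, which we relabel $0$. After a linear change of $z$, the probability measure $\mu=\mu_i/\bar a_i$ solves
\[
\partial_\tau\mu=\tfrac12\Delta\mu+\big(\zeta(\tau)+f(\tau)\cdot z-\tfrac12|\Omega z|^2\big)\mu ,
\]
where $\Omega$ is diagonal and positive, and $\Gamma_i$ becomes $\Omega^{-1}$. Suppose that $\int|z|^2\dd\mu(0)\le K$ and $\int_0^\tau|f|\le K(1+\tau)$.

Regard $\zeta$ and $f$ as given. The solution starting from $\delta_{z_0}$ is a Gaussian whose covariance $V$, mean $\bar z$ and mass $w$ satisfy
\[
V'=\mathrm{Id}-V\Omega^2V,\qquad \bar z'=V(f-\Omega^2\bar z),\qquad \frac{w'}w=\zeta+f\cdot\bar z-\tfrac12|\Omega\bar z|^2-\tfrac12\tr(\Omega^2V).
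\]
Thus $V=\Omega^{-1}\tanh(\Omega\tau)$ and $\bar z=\cosh(\Omega\tau)^{-1}z_0+z_1(\tau)$, where $|z_1(\tau)|\le CK(1+\tau)$. Up to a factor independent of $z_0$, the mass equals
\[
\exp\big(l(\tau)\cdot z_0-\tfrac12z_0\cdot\Omega\tanh(\Omega\tau)z_0\big),\qquad l(\tau)=\int_0^\tau\cosh(\Omega\tau')^{-1}(f-\Omega^2z_1)\dd\tau',
\]
and $|l|\le CK$. The measure $\mu(\tau)$ is the superposition of these Gaussians with respect to $\mu(0)$. This follows by testing the equation against the backward solution given by the same kernel, which is bounded with its derivatives in $z$.

Hence $\mu(\tau)$ is the law of $z_1(\tau)+\cosh(\Omega\tau)^{-1}z_0$ plus an independent centred Gaussian with covariance $V(\tau)$. Here $z_0$ has the law $\mu(0)$, multiplied by the above exponential and normalised. Chebyshev's inequality bounds the normalising constant from below. So, for $\tau\ge1$, each moment of $z_0$ is bounded in terms of $K$. Consequently, as $\tau\to\infty$, the recentred measure $\mu(\tau)$ converges with all its moments to the Gaussian with covariance $\Omega^{-1}$, at a rate depending only on $K$.

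Return to the original variable $z$, and let $V_i$ be the covariance of $\mu_i/\bar a_i$. Since the mass is constant, \eqref{limit} gives
\[
\frac{\dd y_i}{\dd\tau}=\kappa_iV_i\big(f_i(y)-H_iy_i\big)-\frac{\kappa_i}{2\bar a_i}\int(z-y_i)\,\big[(z-y_i)\cdot H_i(z-y_i)\big]\dd\mu_i .
\]
In case (a) we start from $\tau=1$ and obtain $V_i\to\Gamma_i$ and $\dd y/\dd\tau=\cC y+o(1+|y|)$. Thus $y$ and $\bar M$ are bounded. In case (b) we let the initial time tend to $-\infty$. We obtain $\mu_i=\bar a_i\cG_i(\cdot-y_i)$ and $\dd y/\dd\tau=\cC y$. As $y$ is bounded, $y=0$, and \eqref{limit} determines $\zeta_i$.
\end{proof}

\subsection{A weighted energy estimate}

A solution is \emph{$K$-concentrated} if it is defined and bounded on $\R$, with values in $\XX_+$, and if $Q\le K\ep$ for all $t$. In the rest of this section $K$ is fixed, and the constants may depend on it. By Lemma \ref{lem:moments}, such a solution satisfies
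\begin{equation}\label{tame}
|X|\le C\sqrt\ep,\qquad |b|\le C(\ep+\sqrt\ep\rho).
\end{equation}
Moreover $J_k=p_kB_k$, where
\begin{equation}\label{duhamel}
B_k(t)=\int_{-\infty}^t\gamma_ke^{-\gamma_k(t-t')}s_kA\,\dd t',\qquad A(t)=\int_{-\infty}^t\delta e^{-\delta(t-t')}m_\ep\star J\,\dd t' .
\end{equation}
For fixed $\ep$, these formulas show that $A$ and $B_k$ are bounded in $L^\infty$. Hence $J$, and then $A$, decay rapidly, uniformly in $t$.

Given two $K$-concentrated solutions, the second one marked with a tilde, we study the linear system
\begin{align}
\dot\varsigma_k&=-(\theta+\tilde F_k)\varsigma_k-s_k\int\beta_ku,\label{L1}\\
\partial_tv_k&=\gamma_k(s_ku+\varsigma_k\tilde A-v_k),\qquad \partial_tu=\delta\Big(m_\ep\star\sum_kp_kv_k-u+\ep R\Big).\label{L2}
\end{align}
For $R=0$, it is solved by $(\varsigma,u,v)=(s-\tilde s,A-\tilde A,B-\tilde B)$. When both solutions equal the same equilibrium, it is the linearised system with a source $R$. We define
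\begin{gather*}
\varpi=\Big(1+\frac{\min_i|x-x_i|}{\sqrt\ep}\Big)^{N+3},\qquad \|u\|^2=\ep^{N/2}\int\varpi^2u^2,\\
E=\delta^{-1}\|u\|^2+\sum_k\big\|\sqrt{p_k/\gamma_k}\,v_k\big\|^2 .
\end{gather*}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{L1L2}
\int(1+\rho^2/\ep)\Big(|u|+\sum_kp_k|v_k|\Big)\le C\sqrt E .
\end{equation}
For $\ell\ge1$, let $\varrho_\ell$ be the uniform probability density on $\{|z|\le1/\ell\}$, and set
\[
\cT_\ell(u)=\sum_i\int_{|z|\le\ell}\big|\varrho_\ell\star\big((1+|z|)^{N+3}[u]_i\big)\big|^2\dd z .
\]
The integral operator involved has a bounded, compactly supported kernel, independent of $\ep$. So $\cT_\ell(u)\le C_\ell\|u\|_{L^1}^2$, and $\cT_\ell(u)\to0$ whenever all $[u]_i$ tend weakly to $0$ in $L^2$.

\begin{lemma}\label{lem:energy}
Let $(u,v)$ solve \eqref{L2} with $E$ locally bounded. Suppose that
\[
|\varsigma|\le\Theta(t)\sqrt\ep,\qquad \Big|\sum_k\varsigma_kp_k\Big|\le\Theta(t)(\ep+\sqrt\ep\rho).
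\]
Then, for $1\le\ell\le\ep^{-1/2}$ and with constants independent of $\ell$,
\begin{equation}\label{energy}
\frac{\dd E}{\dd\tau}\le(C-c\ell^2)E+C\ell^2\cT_\ell(u)+C\big(\Theta^2\|\tilde A\|^2+\|R\|^2\big).
\end{equation}
Moreover, for small $\ep$, every $K$-concentrated solution satisfies $\|A(t)\|\le C$.
\end{lemma}

\begin{proof}
Bold letters denote functions multiplied by $\ep^{N/4}\varpi$. We write $|\cdot|_2$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2$. Let $\bj=\sum_kp_k\bv_k$ and
\[
D=|\bu|_2^2-|m_\ep\star\bu|_2^2+\int W\bu^2+\sum_k\int p_k(\bv_k-\bu)^2 .
\]
Since $\sum_kp_k=1-W\le1$, we have $\bj^2\le\sum_kp_k\bv_k^2$ and $|\bj-\bu|_2^2\le2D$. Let $\mathcal R$ be the operator with kernel $m_\ep(x-y)(\varpi(x)/\varpi(y)-1)$. Then
\begin{align*}
\dot E={}&2(\bu,m_\ep\star\bj-\bu)+2\sum_k\int p_k\bv_k(\bu-\bv_k)\\
&+2(\bu,\mathcal R\bj)+2\sum_k\int p_k\bv_k\big((s_k-1)\bu+\varsigma_k\tilde{\mathbf A}\big)+2\ep(\bu,\mathbf R).
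\end{align*}
The first line is at most $-D$, because $2(m_\ep\star\bu,\bj)\le|m_\ep\star\bu|_2^2+\sum_k\int p_k\bv_k^2$.

For $x-y=\ep w$ we have $|\varpi(x)/\varpi(y)-1|\le C\sqrt\ep(1+|w|)^{N+3}$. Thus $\mathcal R$ has norm $O(\sqrt\ep)$ on $L^2$. Its symmetric part has the kernel
\[
\tfrac12m_\ep(x-y)\Big(\frac{\varpi(x)}{\varpi(y)}-1\Big)\Big(1-\frac{\varpi(y)}{\varpi(x)}\Big)
\]
and has norm $O(\ep)$. Writing $\bj=\bu+(\bj-\bu)$ gives $(\bu,\mathcal R\bj)\le C\ep E+C\sqrt{\ep ED}$.

In the next term we write $\bv_k=\bu+(\bv_k-\bu)$. By \eqref{tame}, the hypotheses on $\varsigma$ and $\rho^2\le CW$, this term is at most $C(\sqrt E+\Theta\|\tilde A\|)(\ep\sqrt E+\sqrt{\ep D})$. Altogether,
\begin{equation}\label{energy0}
\dot E\le-\tfrac12D+C\ep\big(E+\Theta^2\|\tilde A\|^2+\|R\|^2\big).
\end{equation}

We now bound $D$ from below. Outside the balls $B(x_i,\ell\sqrt\ep)$ we have $W\ge c\ep\ell^2$. Let $\bu_\ell(x)$ be the average of $\bu$ on $B(x,\sqrt\ep/\ell)$. The Fourier transform of $m$ satisfies $1-\hat m(w)^2\ge c\min(1,|w|^2)$. Since $\ep\ell^2\le1$, Plancherel's identity gives
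\[
|\bu-\bu_\ell|_2^2\le C\int\min\Big(1,\frac{\ep|w|^2}{\ell^2}\Big)|\hat\bu|^2\le\frac C{\ep\ell^2}\int\big(1-\hat m(\ep w)^2\big)|\hat\bu|^2\le\frac{CD}{\ep\ell^2}.
\]
The integral of $\bu_\ell^2$ over the balls is $\cT_\ell(u)$ when $\ell\sqrt\ep$ is smaller than a fixed constant. Otherwise we use balls with a small fixed radius, outside which $W\ge c$, and the integral is at most $\cT_\ell(u)$. In both cases
\[
E\le C|\bu|_2^2+CD\le \frac{CD}{\ep\ell^2}+C\cT_\ell(u),
\]
and \eqref{energy} follows from \eqref{energy0}.

Finally, $(A,B)$ solves \eqref{L2} with $\varsigma=0$ and $R=0$, and its energy is bounded on $\R$. For a large fixed $\ell$, \eqref{energy} and \eqref{bounds} give $\dd E/\dd\tau\le-E+C$. Hence $E\le C$.
\end{proof}

\subsection{A Liouville property}

For a solution of \eqref{L1}--\eqref{L2}, let $\check U,\check X,\check Y,\check Z$ be defined like $U,X,Y,Z$, with $s-1$, $A$, $J_k$ and $a_i-\bar a_i$ replaced by $\varsigma$, $u$, $p_kv_k$ and $\int\chi_iu$. We measure its size by
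\[
\cN=\ep^{-1/2}|\check X|+\sqrt E,
\]
regarded as a function of $\tau$. We only need sources of the form
\begin{equation}\label{source}
R(t,x)=\ep^{-N/2}\sum_i\bar a_i\,(\psi_i(\ep t)\cdot z_i)\,\cG_i(z_i),\qquad z_i=\frac{x-x_i}{\sqrt\ep},
\end{equation}
with $\psi$ continuous. They satisfy $\|R\|\le C|\psi|$.

\begin{lemma}\label{lem:linear}
Let $\cC$ be hyperbolic, let $\varkappa>-2\omega_*$, and let $\mathcal I$ be $(-\infty,0]$ or $\R$. Consider a sequence of solutions of \eqref{L1}--\eqref{L2}, with $\ep\to0$ and sources \eqref{source} given by functions $\psi^\ep$. Suppose that $\cN+|\psi^\ep|\le Ce^{\varkappa\tau}$ on $\mathcal I$ and that $\psi^\ep\to\psi$ locally uniformly. Then, along a subsequence, $\check Y/\sqrt\ep$ converges locally uniformly to a function $y$ with
\begin{equation}\label{forced}
\frac{\dd y_i}{\dd\tau}=(\cC y)_i+\kappa_i\Gamma_i\psi_i,\qquad |y|\le Ce^{\varkappa\tau}\quad\text{on }\mathcal I .
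\end{equation}
If $y\equiv0$, then $\cN(0)\to0$.
\end{lemma}

\begin{proof}
\textbf{Step one: the fast variables.} We repeat the computation of \eqref{moments} for the linear system. By \eqref{L1L2}, the remainders in the expansions of the coefficients are $O(\ep\cN)$. Each quadratic term is now the product of a moment of a $K$-concentrated solution, of size $O(\sqrt\ep)$, and a moment of $(\varsigma,u,v)$, of size $O(\sqrt\ep\cN)$. Hence
\[
\frac{\dd\check Z}{\dd t}=\cJ\check Z+O\big(\ep(\cN+|\psi^\ep|)\big).
\]
Since $\cJ$ is stable, integration from $-\infty$ gives $|\check Z|\le C\ep e^{\varkappa\tau}$. Therefore $\varsigma=\sigma(\check Y)+O(\ep e^{\varkappa\tau})$, and $\check b=\sum_k\varsigma_kp_k$ satisfies $|\check b(t,x_i)|\le C\ep e^{\varkappa\tau}$. In particular, Lemma \ref{lem:energy} applies with $\Theta=Ce^{\varkappa\tau}$.

\medskip\noindent\textbf{Step two: the weak limit.} Lemmas \ref{lem:limit} and \ref{lem:mehler}(b) apply to both $K$-concentrated solutions. They give $[\tilde A]_i\to\bar a_i\cG_i$ and $s-1=o(\sqrt\ep)$ locally uniformly, and $b(\cdot,x_i)/\ep\rightharpoonup\frac12\tr(\Gamma_iH_i)$. We have
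\[
\partial_t\check U=(b-W)u+\check b\tilde A+\cK\sum_kp_kv_k+\ep R .
\]
For $\phi\in C_c^\infty$, the vector $w=(\int\phi^\ep p_k(v_k-u))_k$ again satisfies $\dot w=\mathsf N_iw+O(\sqrt\ep)$ locally in $\tau$. We may thus argue as in Lemma \ref{lem:limit}. Along a subsequence, $[u]_i$ and $\kappa_i[\check U]_i$ converge weakly in $L^2((1+|z|)^{2N+6}\dd z)$, locally uniformly in $\tau$, to a solution of
\begin{gather*}
\partial_\tau u_i=\mathcal H_iu_i+\kappa_i\big(\check\zeta_i(\tau)+(f_i(y)+\psi_i)\cdot z\big)\bar a_i\cG_i,\\
\mathcal H_i=\frac{\kappa_i}2\big(\Sigma:D^2+\tr(\Gamma_iH_i)-z\cdot H_iz\big).
\end{gather*}
Here $\check\zeta_i\in L^\infty_{\rm loc}$ and $y_i=\bar a_i^{-1}\int zu_i=\lim\check Y_i/\sqrt\ep$. Also $\int u_i=0$, because $|\check X|\le\sqrt\ep\cN$.

The operator $\mathcal H_i$ is a self-adjoint harmonic oscillator with ground state $\cG_i$. Its Hermite eigenfunctions of degree at least two have eigenvalues at most $-2\omega_*$, and they are orthogonal to the source term. The corresponding coefficients of $u_i$ are $O(e^{\varkappa\tau})$ as $\tau\to-\infty$, so they vanish. Since $u_i$ has zero mass,
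\[
u_i=\bar a_i(\Gamma_i^{-1}y_i\cdot z)\,\cG_i .
\]
The identity $\mathcal H_i[(\Gamma_i^{-1}y_i\cdot z)\cG_i]=-\kappa_i(H_iy_i\cdot z)\cG_i$ now gives \eqref{forced}.

\medskip\noindent\textbf{Step three: strong convergence.} Suppose that $y\equiv0$. Then $u_i\equiv0$. For fixed $\ell$, the function $\cT_\ell(u)$ is bounded and tends to $0$ on $-1\le\tau\le0$. Integrating \eqref{energy} on this interval gives, for large $\ell$,
\[
\limsup_{\ep\to0}E(0)\le Ce^{-c\ell^2}+C\ell^{-2}.
\]
Hence $E(0)\to0$. Moreover $\check X=\check Z-\cJ^{-1}\mathcal B\check Y=o(\sqrt\ep)$ at $\tau=0$.
\end{proof}

\begin{proposition}\label{prop:liouville}
Let $\cJ$ be stable and $\cC$ hyperbolic, and let $K>0$. If $\ep$ and $\eta$ are small enough, there is at most one $K$-concentrated solution. If it exists, it is an endemic equilibrium.
\end{proposition}

\begin{proof}
Suppose that two distinct ones exist along a sequence $\ep\to0$. A bounded entire solution is determined by $(S,A)$. So the function $\cN$ associated with their difference is bounded and not identically zero. We normalise the difference and translate time so that $\cN\le1$ on $\R$ and $\cN(0)\ge1/2$. Lemma \ref{lem:linear}, with $\varkappa=0$ and $\psi=0$, gives a bounded entire solution of $\dd y/\dd\tau=\cC y$. Thus $y\equiv0$ and $\cN(0)\to0$, a contradiction.

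A $K$-concentrated solution therefore coincides with its time translates. It is endemic because $a_i=\bar a_i+O(\sqrt\ep)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:thm1}

\subsection{Estimates in time average}

We write $\av f=T^{-1}\int_0^Tf\,\dd t$. Inequalities between such averages hold up to terms that tend to $0$ as $T\to\infty$, for a fixed solution and a fixed $\ep$. If $\dot w=\mathsf Nw+O(f)$ with a stable matrix $\mathsf N$, then Young's convolution inequality gives $\av{|w|^p}\le C\av{|f|^p}$ for $p=1,2$.

The first lemma expresses that the pathogen cannot grow indefinitely near $x_i$. It uses a logarithmic functional in the spirit of \cite{DV}, and it does not require separability.

\begin{lemma}\label{lem:growth}
Every nontrivial solution satisfies $\av{\sum_kp_{ki}(\sqrt{s_k}-1)}\le C\ep$ for each $i$.
\end{lemma}

\begin{proof}
Let $\partial_tB_k=\gamma_k(s_kA-B_k)$ with $B_k(0)=0$. Then $J\ge\hat J:=\sum_kp_kB_k$, and $B_k$ is bounded in $L^1$. For $t>0$, $A(t)$ dominates the convolution of $m_\ep$ with a nonzero nonnegative integrable function. This convolution is continuous and positive. So $A$ and $B_k$ have positive lower bounds on compact subsets of $\{t\ge1\}$.

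Let $\phi\ge0$ be smooth, even about $x_i$ and supported in $B(x_i,\sqrt\ep)$, with $\int\phi^2=1$ and $\int|\nabla\phi|^2\le C/\ep$. The function
\[
\mathcal E(t)=\int\phi^2\Big(\frac1\delta\log A+\sum_k\frac{p_k}{\gamma_k}\log B_k\Big),\qquad t\ge1,
\]
is bounded above. Set $\Pi=\sum_kp_k\sqrt{s_k}$. The Cauchy--Schwarz inequality gives $\sum_kp_ks_k/B_k\ge\Pi^2/\hat J$. Therefore
\begin{align*}
\dot{\mathcal E}+2&\ge\iint m_\ep(x-y)\Big(\phi(x)^2\frac{\hat J(y)}{A(x)}+\phi(y)^2\,\Pi(y)^2\frac{A(y)}{\hat J(y)}\Big)\dd x\dd y\\
&\ge2\iint m_\ep(x-y)\,\phi(x)\phi(y)\,\Pi(y)\sqrt{\frac{A(y)}{A(x)}}\,\dd x\dd y\\
&\ge2\iint m_\ep(x-y)\,(\phi\sqrt\Pi)(x)\,(\phi\sqrt\Pi)(y)\,\dd x\dd y .
\end{align*}
The last step follows by symmetrising in $x$ and $y$. Finally,
\begin{equation}\label{rayleigh}
\iint m_\ep(x-y)(\phi\sqrt\Pi)(x)(\phi\sqrt\Pi)(y)\ge\int\phi^2\Pi-C\ep^2\int|\nabla(\phi\sqrt\Pi)|^2\ge\Pi(x_i)-C\ep ,
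\end{equation}
where the evenness of $\phi$ removes the linear part of $\Pi$. We conclude by averaging in time, since $\sum_kp_{ki}=1$.
\end{proof}

Assumption \ref{as:sep} holds in the rest of this section, and $\ep$ and $\eta$ are small.

\begin{lemma}\label{lem:average}
There is a constant $C_0$ such that every nontrivial solution satisfies
\[
\limsup_{T\to\infty}\av Q<C_0\ep .
\]
\end{lemma}

\begin{proof}
Set $\Delta^2=|X|^2+M$ and $\mathcal D=|s-1|^2+\int\rho^2A$.

\medskip\noindent\textbf{Step one:} we show that $\av{\Delta^2}\le C\av{\mathcal D}+C\ep$. The equation for $J_k$ gives $\av M\le C\av{\mathcal D}$, and we know that $|e'|^2\le CM$. By \eqref{UG},
\[
\frac{\dd}{\dd t}(e_{ki})_k=\mathsf N_i(e_{ki})_k+O(|s-1|+\sqrt M+\ep^2),
\]
so $\av{|e|^2}\le C\av{\mathcal D}+C\ep$. Next let $\Phi_k=\sum_i\beta_{ki}(a_i-\bar a_i)$. Then $\dot\Phi=O(|e|+M+\ep^2)$ and $\frac{\dd}{\dd t}\log s_k=-\Phi_k+O(|s-1|+\sqrt M)$. Hence
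\[
\frac{\dd}{\dd t}\sum_k\Phi_k\log s_k\le-\tfrac12|\Phi|^2+C\big(|s-1|^2+|e|^2+M+\ep^2\big).
\]
The sum on the left is bounded, and $|a-\bar a|\le C|\Phi|$ by linear independence. The claim follows.

\medskip\noindent\textbf{Step two:} we show that $\av{\mathcal D}\le C\ep+C\eta\av{\Delta^2}$. Let $g_0>0$ be small, to be fixed below. Composing $g$ with a smooth function, we get $h\in C_b^2$ with $h=1/g$ on $\{g\ge g_0\}$ and $1/g_0\le h\le2/g_0$ elsewhere. Set
\[
\Xi_k=hp_k-\nu_k\beta_k,\qquad \pi_k=\int hp_k\,\dd\bar\mu,\qquad \mathcal V=\sum_k\nu_k(s_k-\log s_k)+\int hU .
\]
The function $\mathcal V$ is bounded. By \eqref{system} and \eqref{UG},
\begin{multline*}
\dot{\mathcal V}=-\sum_k\nu_k\theta_k\frac{(s_k-1)^2}{s_k}+\sum_k\pi_k(s_k-1)-\int hWA\\
+\sum_k(s_k-1)\Big(\int\Xi_kA-\int\Xi_k\dd\bar\mu\Big)+O(\ep^2).
\end{multline*}
We have $s_k-1\le2(\sqrt{s_k}-1)+(s_k-1)^2/s_k$ and $\nu_k\theta_k=\nu_k\theta+\pi_k-\int\Xi_k\dd\bar\mu$. Hence
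\begin{equation}\label{lyap}
\dot{\mathcal V}\le-\theta\sum_k\nu_k\frac{(s_k-1)^2}{s_k}-\int hWA+2\sum_k\pi_k(\sqrt{s_k}-1)+\mathcal Z+C\ep^2,
\end{equation}
where
\[
\mathcal Z=\sum_k\frac{(s_k-1)^2}{s_k}\int\Xi_k\dd\bar\mu+\sum_k(s_k-1)\Big(\int\Xi_kA-\int\Xi_k\dd\bar\mu\Big).
\]
By Lemma \ref{lem:growth}, the third term of \eqref{lyap} has average at most $C\ep$. It remains to estimate $\mathcal Z$.

Let $\eta\le g_0$. On $\{g<g_0\}$, \eqref{nu} gives $p_k\le Cg_0$ and $|\Xi_k|\le C$, with $C$ independent of $g_0$. For small $g_0$ we also have $hW\ge1/(2g_0)$ there. We fix $g_0<\frac12\min_ig_i$ so small that $|\sum_k(s_k-1)\Xi_k|\le\frac12hW$ on this set.

On $\{g\ge g_0\}$, \eqref{nu} shows that $\sum_{k\in P}\Xi_k=O(\eta)$ for each class $P$, uniformly and in $C^1$ near the $x_i$. Let $\vartheta=\max_{k\sim l}|s_k-s_l|$. We group the terms of $\mathcal Z$ by classes and use $|a-\bar a|+\int\rho A\le C\Delta$. This gives
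\[
\mathcal Z\le\frac12\int hWA+C(\eta\Delta+\vartheta)\Delta .
\]
For $k\sim l$ we have $\|\beta_k-\beta_l\|_{C_b^2}\le2\eta$, and so
\[
\frac{\dd}{\dd t}(s_k-s_l)+(\theta+F_k)(s_k-s_l)=(\bar F_k-\bar F_l)-(F_k-F_l)s_l=O(\eta\Delta).
\]
Thus $\av{\vartheta^2}\le C\eta^2\av{\Delta^2}$. Averaging \eqref{lyap} proves the claim.

\medskip
For small $\eta$, the two steps give $\av{\Delta^2}\le C\ep$. Since $|Z|^2\le C\Delta^2$, equation \eqref{eqZ} then gives $\av{|Z|}\le C\ep$.
\end{proof}

\subsection{Eventual concentration}

Lemma \ref{lem:average} still allows rare but large excursions. We now exclude them.

\begin{lemma}\label{lem:trap}
Consider a sequence of nontrivial solutions with $\ep\to0$. There is $K$ such that, along a subsequence, each of them satisfies $\limsup_{t\to\infty}Q(t)\le K\ep$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:average}, the function $t\mapsto\int_0^t(Q-C_0\ep)$ tends to $-\infty$. We move the origin of time to a point where it is maximal. Then
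\begin{equation}\label{pliss}
Q(0)\le C_0\ep,\qquad \int_0^tQ\le C_0\ep t\quad\text{for all }t\ge0 .
\end{equation}
By \eqref{eqM} and Gronwall's lemma, $M\le C_T\ep$ for $0\le\tau\le T$. Equation \eqref{eqZ} and a continuity argument show that, for any $K'\geq C_0$ and for $\ep$ small in terms of $K'$,
\begin{equation}\label{MtoZ}
M\le K'\ep\ \text{ on }[0,t_1]\quad\Longrightarrow\quad|Z|\le CK'\ep\ \text{ on }[0,t_1].
\end{equation}
So Lemma \ref{lem:limit} applies on $(0,\infty)$. By \eqref{pliss} and Lemmas \ref{lem:matrices} and \ref{lem:mehler}(a), the limit $\bar M$ is bounded on $[1,\infty)$. Choose
\[
K'>\max\Big(C_0,\ C_1,\ \sup_{\tau\ge1}\bar M,\ \sum_i\kappa_i^{-1}\bar a_i\tr\Gamma_i\Big),
\]
where $C_1$ is the constant $C_T$ for $T=1$.

Suppose that, for infinitely many terms of the subsequence, there is a first time $t_1$ with $M(t_1)=K'\ep$. The locally uniform convergence of $M/\ep$ forces $\ep t_1\to\infty$. We move the origin to $t_1$. By \eqref{MtoZ}, Lemma \ref{lem:limit} applies on $(-\infty,0]$. The new limit satisfies $\bar M\le K'$ and $\bar M(0)=K'$. But Lemma \ref{lem:mehler}(b) gives $\bar M(0)=\sum_i\kappa_i^{-1}\bar a_i\tr\Gamma_i<K'$, a contradiction.

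Hence $M<K'\ep$ for all $t\ge0$, for all but finitely many terms. We conclude with \eqref{MtoZ}.
\end{proof}

\subsection{End of the proof}

We first record two compactness properties for fixed $\ep$. By the Kolmogorov--Riesz theorem, the operators $f\mapsto m_\ep\star(\Psi_kf)$ are compact on $L^1$.

Every forward orbit is relatively compact in $\XX$. Indeed, $J_k(t)=e^{-\gamma_kt}J_k(0)+p_kB_k(t)$ with $B_k$ bounded in $L^1$. So $\{m_\ep\star J(t)\}_{t\geq 0}$ is relatively compact. The variation of constants formula transfers this property to $A$, and then to $I_k$.

Let $\mathcal L$ be the linearisation of \eqref{model} at an equilibrium. It is a bounded operator on $\XX$. For $\re\lambda>-\min(\theta,\delta)$ we can eliminate the components $I_k$ from $\lambda-\mathcal L$. What remains is a compact perturbation of an invertible operator, analytic in $\lambda$. By the analytic Fredholm theorem, the spectrum of $\mathcal L$ in this half-plane consists of isolated eigenvalues of finite multiplicity.

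\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Convergence.} Suppose that, along a sequence $\ep\to0$, there are nontrivial solutions that do not converge to an endemic equilibrium. Take $K$ and the subsequence given by Lemma \ref{lem:trap}. The omega-limit set of each solution is nonempty, compact and invariant, and $Q$ is continuous on $\XX$. So each of its points lies on a $K$-concentrated solution. By Proposition \ref{prop:liouville}, the omega-limit set is a single endemic equilibrium for small $\ep$. This is a contradiction.

\medskip\noindent\textbf{Uniqueness and shape.} By Lemma \ref{lem:average}, every endemic equilibrium is $C_0$-concentrated. It is therefore unique by Proposition \ref{prop:liouville}. Its behaviour as $\ep\to0$ is given by \eqref{tame} and Lemmas \ref{lem:limit} and \ref{lem:mehler}(b).

\medskip\noindent\textbf{Spectrum.} Suppose that, along a sequence $\ep\to0$, the operator $\mathcal L$ has an eigenvalue with $\re\lambda\ge-\omega\ep$. The eigenvector yields a solution $e^{\lambda t}(\varsigma,u,v)$ of \eqref{L1}--\eqref{L2} with $R=0$ and $(\varsigma,u)\ne0$. As after \eqref{duhamel}, $u$ and $v$ are bounded and decay rapidly. The real or the imaginary part of this solution satisfies $0<\sup_{\tau\le0}e^{\omega\tau}\cN<\infty$. After a translation in time and a normalisation,
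\[
\cN\le e^{-\omega\tau}\quad\text{for }\tau\le0,\qquad \cN(0)\ge\tfrac12 .
\]
Lemma \ref{lem:linear} with $\varkappa=-\omega$ gives a solution of $\dd y/\dd\tau=\cC y$ which is $O(e^{-\omega\tau})$ as $\tau\to-\infty$. Since $\omega<\omega_*$, Lemma \ref{lem:matrices}(b) forces $y\equiv0$. Then $\cN(0)\to0$, a contradiction.

The spectrum of $\mathcal L$ is thus a compact subset of $\{\re\lambda<-\omega\ep\}$. The principle of linearised stability gives (i) and the rate in (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:osc}}\label{sec:thm2}

The coefficients are now those of \eqref{example}, and $\eta=0$. Let $H=\mathrm{diag}(1,4)$ and
\[
\varphi_1=\tfrac12\sin(80x'-320x''),\qquad \varphi_2=\tfrac15\sin(x'+x'').
\]
Then $\beta_{1,2}=1\pm\varphi_1$ and $\Psi_{1,2}=(1\pm\varphi_2)e^{-x\cdot Hx/2}$.

\subsection{The two matrices}

For $\bar\mu=\delta_0$ we have $\bar S_k=1/2$ and $W=1-e^{-x\cdot Hx/2}$. So Assumption \ref{as:ess} holds with $q=1$, and
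\[
\theta_k=2,\qquad\kappa_1=\tfrac12,\qquad H_1=H,\qquad\Gamma_1=\mathrm{diag}(1,\tfrac12).
\]
At the point $0$, relation \eqref{nu} holds with $g=1$ and $\nu_k=1/2$. Hence $\cJ$ is stable by Lemma \ref{lem:matrices}(a), and Section \ref{sec:conc} applies. System \eqref{slow} gives $\sigma_1=-\sigma_2=-20(y'-4y'')$. Therefore $f_1(y)=-4(y'-4y'')(1,1)$ and
\[
\cC=\frac12\begin{pmatrix}-5&16\\-2&6\end{pmatrix},\qquad\text{with eigenvalues }\frac{1\pm \mathrm i\sqrt7}4 .
\]

\subsection{Proof of Theorem \ref{thm:osc} (i)}

\textbf{Existence and uniqueness.} By \cite[Theorem 2.1]{BDGR}, an endemic equilibrium exists when the spectral radius of $f\mapsto\frac\Lambda\theta m_\ep\star(\sum_k\xi_k\Psi_kf)$ on $L^1$ exceeds $1$. This radius tends to $R_0=2$ as $\ep\to0$; see \cite[Section 2]{BDGR}.

In view of Proposition \ref{prop:liouville}, uniqueness follows if every endemic equilibrium satisfies $Q\le C\ep$. Such an equilibrium solves $A=m_\ep\star(\Pi A)$, where
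\[
\Pi=(S_1+S_2)(1+\alpha\varphi_2)e^{-x\cdot Hx/2},\qquad \alpha=\frac{S_1-S_2}{S_1+S_2}=-\frac{\int\varphi_1A}{1+\int A}.
\]
Since $|\alpha|<1$, we have $D^2\log(1+\alpha\varphi_2)\le\frac12\mathrm{Id}$, and so $D^2\log\Pi\le-\frac12\mathrm{Id}$. Thus $\Pi$ has a unique maximum point $\hat x$, with $|\hat x|\le C|\alpha|$ and
\[
\Pi(\hat x)-\Pi(x)\ge c\min(1,|x-\hat x|^2).
\]
The vector $H\hat x$ is parallel to $(1,1)$. Hence $\hat x$ is parallel to $(4,1)$, and $\varphi_1(\hat x)=0$.

Take $\phi$ as in Lemma \ref{lem:growth}, centred at $\hat x$. Symmetrising and using \eqref{rayleigh}, we get
\[
1=\int\phi^2\,\frac{m_\ep\star(\Pi A)}A\ge\iint m_\ep(x-y)(\phi\sqrt\Pi)(x)(\phi\sqrt\Pi)(y)\ge\Pi(\hat x)-C\ep .
\]
On the other hand $\int(\Pi-1)A=0$. It follows that $1\le\Pi(\hat x)\le1+C\ep$ and
\[
\int\min(1,|x-\hat x|^2)A\le C\ep .
\]
As $\varphi_1(\hat x)=0$, this gives $|\alpha|\le C\sqrt\ep$, and hence $|\hat x|\le C\sqrt\ep$. We deduce that $M\le C\ep$ and $S_k=\frac12+O(\sqrt\ep)$. The equations for $S_k$ give $\int A=1+O(\sqrt\ep)$, and $G_k=(s_k-1)p_kA$. Thus $X$ and $Z$ are $O(\sqrt\ep)$. Since $\dot Z=0$, equation \eqref{eqZ} improves this to $Z=O(\ep)$, as required.

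\medskip\noindent\textbf{Instability.} Suppose that the spectrum of $\mathcal L$ lies in $\{\re\lambda<\ep/8\}$ along a sequence $\ep\to0$. Choose a continuous $\psi$ supported in $[0,1]$ such that the solution of the differential equation in \eqref{forced} with $y(0)=0$ has $y(1)\ne0$. Solve the linearised system with the source \eqref{source} and with zero data for $t\le0$.

For fixed $\ep$, this solution is $O(e^{\ep t/8})$ in $\XX$. The argument following \eqref{duhamel} gives the same growth in the weighted norms. Hence
\[
\mathcal S_\ep=\sup_{\tau\in\R}e^{-\tau/8}\cN<\infty .
\]
If $\mathcal S_\ep$ is bounded along a subsequence, Lemma \ref{lem:linear} gives a solution of \eqref{forced} with $y(0)=0$ and $y=O(e^{\tau/8})$. But $y(1)\ne0$, so $|y|$ grows like $e^{\tau/4}$. This is impossible.

If $\mathcal S_\ep\to\infty$, we translate time and normalise so that $\cN\le e^{\tau/8}$ on $\R$ and $\cN(0)\ge1/2$. The new source satisfies $|\psi^\ep|\le Ce^{\tau/8}/\mathcal S_\ep$. Lemma \ref{lem:linear} gives a solution of $\dd y/\dd\tau=\cC y$ which is $O(e^{\tau/8})$ on $\R$. Thus $y\equiv0$ and $\cN(0)\to0$, which is again a contradiction. \qed

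\subsection{Proof of Theorem \ref{thm:osc} (ii)}

Fix a small $\ep$. The limit of a convergent solution is an equilibrium. At the disease-free equilibrium $s_k=2$, so Lemma \ref{lem:growth} shows that no nontrivial solution tends to it. The data of the trivial solutions form a closed nowhere dense subset of $\XX_+$. By Baire's theorem, it suffices to prove that the basin of the endemic equilibrium is meagre in $\XX_+$.

Let $\mathcal F$ be the time-one map. It is $C^1$ near $\XX_+$. Its differential is an isomorphism at every point, since the variational equation has bounded coefficients. By (i), there is a nonzero spectral projection $\mathsf P$ associated with the eigenvalues of $\mathcal L$ in $\{\re\lambda>0\}$. There are an equivalent norm $|\cdot|$ and constants $1<c_1<c_2$ such that
\[
|e^{\mathcal L}\mathsf Pw|\ge c_2|\mathsf Pw|,\qquad |e^{\mathcal L}(1-\mathsf P)w|\le c_1|(1-\mathsf P)w| .
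\]
Let $\mathbb B$ be a small closed ball around the equilibrium. Suppose that the difference $w$ of two points of $\mathbb B$ satisfies $|\mathsf Pw|>|(1-\mathsf P)w|$. Then the difference of their images satisfies the same inequality, and $|\mathsf Pw|$ is multiplied by at least $c_1$. Consequently, if the iterates of two points all stay in $\mathbb B$, their difference lies in the closed cone
\[
\mathbb K=\{w:\ |\mathsf Pw|\le|(1-\mathsf P)w|\}\ne\XX .
\]

The basin is contained in the union of the closed sets
\[
\mathbb F_j=\{w\in\XX_+:\ \mathcal F^l(w)\in\mathbb B\text{ for all }l\ge j\}.
\]
Suppose that some $\mathbb F_j$ has an interior point $w$ relative to $\XX_+$. We may assume that all components of $w$ are positive almost everywhere. The directions $h$ whose components are bounded in modulus by a multiple of those of $w$ are dense in $\XX$. For such an $h$ and small $t$, we have $w+th\in\mathbb F_j$. Letting $t\to0$ gives $D\mathcal F^j(w)h\in\mathbb K$. Since $D\mathcal F^j(w)$ is onto, we obtain $\mathbb K=\XX$, a contradiction. Each $\mathbb F_j$ is therefore nowhere dense. \qed

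\appendix
\section{Existence of nondegenerate evolutionarily stable states}

We prove Proposition \ref{prop:generic}. The construction of evolutionarily stable states by convex optimisation is classical; see for instance \cite{CJ,JR}.

The set $\mathsf K=\{\frac\Lambda\theta\sum_k\xi_k\Psi_k\ge1\}$ is compact and nonempty, and $g>0$ on it. On the nonnegative measures carried by $\mathsf K$, consider
\[
\mu\longmapsto\Lambda\sum_Pc_P\log\Big(\theta+\int\beta_P\,\dd\mu\Big)-\int\frac{\dd\mu}g .
\]
This functional is weakly-$*$ continuous and tends to $-\infty$ as the mass tends to infinity. So it has a maximiser $\mu$. Define $\bar F$ and $W$ from $\mu$ by \eqref{ess}. By Assumption \ref{as:sep}, the derivative of the functional in the direction $\delta_x$ is $-W(x)/g(x)$. Hence $W\ge0$ on $\mathsf K$ and $W=0$ on the support of $\mu$. Outside $\mathsf K$ we have $W>0$, because $\bar S_k\le\xi_k\Lambda/\theta$. Since $R_0>1$, the vector $\bar F$ is not zero.

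By Carath\'eodory's theorem, $\bar F$ is a positive combination of linearly independent vectors $(\beta_k(x_i))_k$, with $x_i$ in the support of $\mu$. The corresponding atomic measure $\bar\mu$ has the same function $W$. It is therefore evolutionarily stable.

Define $\rho$ by \eqref{rho}. For small $t>0$, multiply $g$ and all the $r_k$ by $1-t\rho^2$. Assumptions \ref{as:basic} and \ref{as:sep} are preserved, the $\bar S_k$ do not change, and $W$ becomes $W+t\rho^2(1-W)$. This function vanishes exactly at the points $x_i$, where its Hessian is at least $2t\,\mathrm{Id}$. Hence Assumption \ref{as:ess} holds. \qed

\end{document}
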